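\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\def\sX{{\mathsf X}}
\def\sY{{\mathsf Y}}
\def\sZ{{\mathsf Z}}
\def\se{{\mathsf e}}
\def\E{\mathbb{E}}
\def\cE{{\mathcal E}}
\def\Ent{\operatorname{Ent}}
\def\Cov{\operatorname{Cov}}
\def\id{\operatorname{id}}
\def\deq{\triangleq}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{\bf A Short Proof of Tensorization\\
for Strong Data Processing Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strong data processing constant of a channel at a given input distribution is the best factor by which the channel contracts the $\Phi$-divergence to that distribution. Raginsky showed that, for every subadditive and homogeneous $\Phi$-entropy, the constant of a product of source-channel pairs is the largest of the individual constants. This paper proves his theorem, under the same hypotheses, by a rescaling and a three-line computation. The central step of the known proof, a convexity argument comparing the conditional entropies given the input and given the output of a channel, is not needed. Subadditivity enters once, in its defining form. The method also gives Raginsky's bound for mixtures of local channels, and it determines the worst-case constant for two channels when subadditivity fails.
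\end{abstract}

\tableofcontents

\section{Introduction}

Passing two probability distributions through the same channel $K$ cannot increase any $\Phi$-divergence between them. When the second distribution $\mu$ is held fixed, one can often say more:
\begin{align}\label{eq:SDPI}
	D_\Phi(\nu K \| \mu K) \le c\, D_\Phi(\nu \| \mu) \qquad \text{for all } \nu
\end{align}
with some $c<1$. This is a \textit{strong data processing inequality} (SDPI), and the least $c \ge 0$ for which \eqref{eq:SDPI} holds is the \textit{SDPI constant} $\eta_\Phi(\mu,K)$. For the relative entropy, its study goes back to Ahlswede and G\'acs \cite{AG}. Much of its usefulness comes from \textit{tensorization}: the constant does not deteriorate when independent source-channel pairs are used in parallel.

Witsenhausen \cite{Wit} established tensorization for the $\chi^2$-divergence, and proofs for the relative entropy can be found in Anantharam et al.~\cite{AGKN}. The main structural theorem of Raginsky's paper \cite[Thm.~3.9]{Rag} extends these results to all subadditive and homogeneous $\Phi$-entropies. His proof splits the output entropy by the chain rule and contracts each piece. One piece is then conditioned on a channel output rather than on its input. To repair this, he passes to the backward channel and uses the convexity of the $\Phi$-entropy functional, which is equivalent to subadditivity \cite{LO}. Beigi and Gohari \cite{BG} use the same two tools, the chain rule and convexity, to tensorize the $\Phi$-ribbon, from which the SDPI constant can be recovered by a further argument (see also Wang and Gohari \cite{WG}).

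A separate line of work compares a channel to an erasure channel. For mutual information, Polyanskiy and Wu \cite[Secs.~3 and 6]{PW} extracted such a comparison from the method of Evans and Schulman \cite{ES} and used it to reprove an inequality of Samorodnitsky \cite{Sam}. Vandenbroucque et al.~\cite{VEG} give a version for R\'enyi divergences, and deduce the bound $1-\prod_i(1-\eta_i)$ for a product of pairs with constants $\eta_i$. For two erasure channels and the quantum relative entropy, tensorization was verified by Hirche et al.~\cite[Lm.~3.11]{HRF}.

In this paper, we show that the erasure comparison proves Raginsky's theorem in full, and that it makes the repair step unnecessary. The comparison itself is the idea of \cite{ES,Sam,PW}. Our observation is that, after it has been applied to both factors with a common constant, what is left to prove is exactly the two-variable subadditivity inequality that was assumed. We are not aware of an earlier proof of the theorem along these lines.

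Section~\ref{sec:background} states the two hypotheses on $\Phi$. The complete proof of the tensorization theorem is in Section~\ref{ssec:tensor}, and the rest of Section~\ref{sec:SDPI} gives two further uses of the method. Section~\ref{sec:phisob} records the consequence for $\Phi$-Sobolev inequalities, and Section~\ref{sec:summary} concludes. No result of \cite{Rag} is assumed.

\subsection{Notation}

As in \cite{Rag}, all alphabets are finite. A channel $K$ from $\sX$ to $\sY$ sends a nonnegative measure $\sigma$ on $\sX$ to the measure $\sigma K(y) = \sum_x \sigma(x)K(y|x)$, which has the same total mass. For a probability distribution $\mu$, the pair $(\mu,K)$ is \textit{admissible} when $\mu$ and $\mu K$ are strictly positive. Products of admissible pairs are admissible. The identity channel is denoted by $\id$. If $\nu$ is a distribution on a product space, then $\nu_i$ is its $i$th marginal and $\nu_{\backslash i}$ is its marginal on the remaining coordinates. We write $\bar c \deq 1-c$.

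\section{Background on $\Phi$-entropies}
\label{sec:background}

Fix a convex function $\Phi : [0,\infty) \to \mathbb{R}$. The \textit{$\Phi$-entropy} of a nonnegative random variable $U$, and the \textit{$\Phi$-divergence} of a distribution $\nu$ from a strictly positive distribution $\mu$, are
\begin{align*}
	\Ent_\Phi[U] \deq \E[\Phi(U)] - \Phi(\E U), \qquad
	D_\Phi(\nu\|\mu) \deq \sum_x \mu(x)\,\Phi\!\left(\frac{\nu(x)}{\mu(x)}\right) - \Phi(1).
\end{align*}
Jensen's inequality gives $0 \le D_\Phi(\nu K\|\mu K) \le D_\Phi(\nu\|\mu)$. Hence $\eta_\Phi(\mu,K)$ lies in $[0,1]$. It is the supremum over $\nu$ of the ratio of these two divergences, with $0/0$ read as $0$.

\begin{definition}
The $\Phi$-entropy is {\em homogeneous} if for each $t>0$ there is a number $\kappa(t)>0$ such that $\Ent_\Phi[tU] = \kappa(t)\Ent_\Phi[U]$ for all $U \ge 0$. It is {\em subadditive} if
\begin{align}\label{eq:subadd}
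	\Ent_\Phi[U] \le \sum_{i=1}^n \E\Big[\Phi(U) - \Phi\big(\E[U \,|\, (X_j)_{j \neq i}]\big)\Big]
\end{align}
whenever $U$ is a nonnegative function of independent random variables $X_1,\ldots,X_n$.
\end{definition}

Both properties hold for $\Phi(u) = u\log u$ and for $\Phi(u)=u^p$, $1<p\le 2$. If $U$ is the density of $\nu$ with respect to $\mu = \mu_1\otimes\cdots\otimes\mu_n$, then the conditional expectations in \eqref{eq:subadd} are the densities of the marginals $\nu_{\backslash i}$. So \eqref{eq:subadd} reads
\begin{align}\label{eq:subadd_n}
	D_\Phi(\nu\|\mu) \le \sum_{i=1}^n \Big[D_\Phi(\nu\|\mu) - D_\Phi(\nu_{\backslash i}\|\mu_{\backslash i})\Big],
\end{align}
which for $n=2$ is
\begin{align}\label{eq:subadd_2}
	D_\Phi(\nu_1\|\mu_1) + D_\Phi(\nu_2\|\mu_2) \le D_\Phi(\nu\|\mu_1\otimes\mu_2).
\end{align}

\section{Strong data processing on product spaces}
\label{sec:SDPI}

\subsection{Tensorization}
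\label{ssec:tensor}

We first note what an SDPI says when a second coordinate is carried along unchanged. The bound is the value one would get if the channel delivered its input with probability $c$ and erased it otherwise.

\begin{lemma}\label{lm:side}
Let the $\Phi$-entropy be homogeneous, and let $(\mu,K)$ be an admissible pair with input alphabet $\sX$ and $\eta_\Phi(\mu,K)\le c$. Let $\rho$ be a strictly positive distribution on $\sZ$. Then every distribution $\nu$ on $\sX\times\sZ$, with marginal $\nu_\sZ$ on $\sZ$, satisfies
\begin{align}\label{eq:side}
	D_\Phi\big(\nu(K\otimes\id)\,\big\|\,\mu K\otimes\rho\big)
	\le c\,D_\Phi(\nu\|\mu\otimes\rho) + \bar c\,D_\Phi(\nu_\sZ\|\rho).
\end{align}
\end{lemma}

\begin{proof}
If $\sigma$ is a nonnegative measure on $\sX$ of total mass $m$, then
\begin{align}\label{eq:scaled}
	\sum_y \mu K(y)\,\Phi\!\left(\frac{\sigma K(y)}{\mu K(y)}\right) - \Phi(m)
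	\le c\left[\sum_x \mu(x)\,\Phi\!\left(\frac{\sigma(x)}{\mu(x)}\right) - \Phi(m)\right].
\end{align}
For $m>0$, this is \eqref{eq:SDPI} for the distribution $\sigma/m$, multiplied by $\kappa(m)$. For $m=0$, both sides vanish. Now take $\sigma = \nu(\cdot,z)/\rho(z)$, so that $m = \nu_\sZ(z)/\rho(z)$, add $\Phi(m)-\Phi(1)$ to both sides, and average over $z\sim\rho$.
\end{proof}

\begin{theorem}[Tensorization; {\cite[Thm.~3.9]{Rag}}]\label{thm:tensor}
If the $\Phi$-entropy is subadditive and homogeneous, then any admissible pairs $(\mu_1,K_1),\ldots,(\mu_n,K_n)$ satisfy
\begin{align*}
	\eta_\Phi(\mu_1\otimes\cdots\otimes\mu_n,\,K_1\otimes\cdots\otimes K_n) = \max_{1\le i\le n}\eta_\Phi(\mu_i,K_i).
\end{align*}
\end{theorem}

\begin{proof}
By induction, we may take $n=2$. Let $c$ be the right-hand side. The left-hand side is at least $c$, as we see by testing it on $\nu_1\otimes\mu_2$ and on $\mu_1\otimes\nu_2$: a common factor cancels from the likelihood ratio, both at the input and at the output.

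For the upper bound, let $(X_1,X_2)$ have an arbitrary law $\nu$, and let $(Y_1,Y_2)$ be the resulting output of $K_1\otimes K_2$. Assign the reference distribution $\mu_i$ to $X_i$ and $\mu_iK_i$ to $Y_i$. Write $d(\cdot)$ for the $\Phi$-divergence of the law of the listed variables from the product of their reference distributions; for instance, $d(X_1,Y_2) = D_\Phi(P_{X_1Y_2}\|\mu_1\otimes\mu_2K_2)$. Then
\begin{align}
	d(Y_1,Y_2) &\le c\,d(X_1,Y_2) + \bar c\,d(Y_2) \label{eq:step1}\\
	&\le c\,\big[c\,d(X_1,X_2) + \bar c\,d(X_1)\big] + \bar c\,c\,d(X_2) \label{eq:step2}\\
	&\le (c^2 + c\bar c)\,d(X_1,X_2) \;=\; c\,d(X_1,X_2). \label{eq:step3}
\end{align}
Here, \eqref{eq:step1} is Lemma~\ref{lm:side} for $K_1$, with $Y_2$ carried along; \eqref{eq:step2} is Lemma~\ref{lm:side} for $K_2$, with $X_1$ carried along, together with the SDPI $d(Y_2)\le c\,d(X_2)$; and \eqref{eq:step3} is the hypothesis \eqref{eq:subadd_2}.
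\end{proof}

\begin{remark}[Comparison with the known proof]\label{rem:compare}{\em
In the present notation, the argument in \cite{Rag} begins with
\begin{align*}
	d(Y_1,Y_2) = d(Y_1) + \big[d(Y_1,Y_2)-d(Y_1)\big] \le c\,d(X_1) + c\,\big[d(Y_1,X_2)-d(Y_1)\big].
\end{align*}
This already uses the content of Lemma~\ref{lm:side}. To finish, that argument needs a second inequality about the channel,
\begin{align}\label{eq:old}
	d(Y_1,X_2)-d(Y_1) \le d(X_1,X_2)-d(X_1),
\end{align}
which is a data processing inequality for a \textit{difference} of divergences. It is obtained by converting subadditivity into convexity of $U\mapsto\Ent_\Phi[U]$, writing each slice of the density of $(Y_1,X_2)$ as a mixture of slices of the density of $(X_1,X_2)$ under the backward channel of $K_1$, and applying Jensen's inequality to that mixture. The proof above omits \eqref{eq:old} and all three of these steps, at the cost of invoking Lemma~\ref{lm:side} a second time. Subadditivity is used only for the given $\nu$, at a point where the channels have already disappeared.\hfill$\diamond$}
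\end{remark}

\subsection{Mixtures of local channels}

Raginsky's second theorem on product spaces concerns a channel that acts on one randomly chosen coordinate. It follows from the same lemma, for all $n$ at once and without computing the backward channel of the mixture.

\begin{theorem}[{\cite[Thm.~3.10]{Rag}}]\label{thm:mix}
In the setting of Theorem~\ref{thm:tensor}, suppose that each $K_i$ maps an alphabet $\sX_i$ to itself. Let $K^{(i)}$ apply $K_i$ to the $i$th coordinate and leave the others unchanged. Put $\mu = \mu_1\otimes\cdots\otimes\mu_n$ and $K=\sum_i p_iK^{(i)}$, where $(p_i)$ is a probability vector. Then
\begin{align*}
	1-\eta_\Phi(\mu,K) \ge \delta \deq \min_{1\le i\le n} p_i\big(1-\eta_\Phi(\mu_i,K_i)\big).
\end{align*}
\end{theorem}

\begin{proof}
For any $\nu$,
\begin{align*}
	D_\Phi(\nu K\|\mu K) &\le \sum_i p_i\,D_\Phi\big(\nu K^{(i)}\big\|\mu K^{(i)}\big)\\
	&\le D_\Phi(\nu\|\mu) - \sum_i p_i\big(1-\eta_\Phi(\mu_i,K_i)\big)\Big[D_\Phi(\nu\|\mu) - D_\Phi(\nu_{\backslash i}\|\mu_{\backslash i})\Big]\\
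	&\le (1-\delta)\,D_\Phi(\nu\|\mu).
\end{align*}
The first line holds because $(a,b)\mapsto b\,\Phi(a/b)$ is jointly convex, and the second is Lemma~\ref{lm:side}. For the third, each bracket is nonnegative by data processing, and their sum is at least $D_\Phi(\nu\|\mu)$ by \eqref{eq:subadd_n}.
\end{proof}

\subsection{Extremal channels}

Since \eqref{eq:step1} and \eqref{eq:step2} do not involve subadditivity, they remain available without it, and they then give the exact answer.

\begin{theorem}\label{thm:sharp}
Let the $\Phi$-entropy be homogeneous. Fix strictly positive distributions $\mu_1,\mu_2$ such that $D_\Phi(\cdot\|\mu_1\otimes\mu_2)$ is not identically zero, and set
\begin{align*}
	\tau \deq \sup_{\nu}\frac{D_\Phi(\nu_1\|\mu_1)+D_\Phi(\nu_2\|\mu_2)}{D_\Phi(\nu\|\mu_1\otimes\mu_2)},
\end{align*}
with $0/0$ read as $0$. For $0<c<1$, the maximum of $\eta_\Phi(\mu_1\otimes\mu_2,K_1\otimes K_2)$ over all channels $K_1,K_2$ such that $(\mu_i,K_i)$ is admissible and $\eta_\Phi(\mu_i,K_i)\le c$ is equal to $c^2+c\bar c\,\tau$.
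\end{theorem}

\begin{proof}
The upper bound follows from \eqref{eq:step1} and \eqref{eq:step2}. For the lower bound, consider the channel that delivers its input with probability $c$ and outputs a new symbol $\se$ otherwise. In the setting of Lemma~\ref{lm:side}, this channel leaves the likelihood ratio at $(x,z)$ unchanged, and the ratio at $(\se,z)$ is $\nu_\sZ(z)/\rho(z)$. Thus it satisfies \eqref{eq:side} with equality and, taking $|\sZ|=1$, also \eqref{eq:SDPI} with equality. If $K_1$ and $K_2$ are both of this form, then \eqref{eq:step1} and \eqref{eq:step2} are equalities for every $\nu$. Dividing by $d(X_1,X_2)$ when it is positive and taking the supremum gives $c^2+c\bar c\,\tau$.
\end{proof}

\begin{example}[Squared Hellinger distance]{\em
The function $\Phi(u)=2-2\sqrt u$ gives a homogeneous entropy, with $\kappa(t)=\sqrt t$. Let $\mu_1,\mu_2$ be uniform on $\{0,1\}$, and let $\nu$ be a point mass. Then $D_\Phi(\nu_i\|\mu_i)=2-\sqrt2$ and $D_\Phi(\nu\|\mu_1\otimes\mu_2)=1$, so $\tau\ge 4-2\sqrt2>1$. Two binary erasure channels with constant $c \in (0,1)$ therefore have a product whose constant exceeds $c$. In particular, subadditivity cannot be dropped from Theorem~\ref{thm:tensor}.}
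\end{example}

\section{Consequences for $\Phi$-Sobolev inequalities}
\label{sec:phisob}

The rescaled SDPI \eqref{eq:scaled} also gives the link between SDPIs and $\Phi$-Sobolev inequalities, which is the other theme of \cite{Rag}. The argument is Raginsky's and amounts to one use of Jensen's inequality. We claim no simplification here, and include it for completeness.

For $u>0$, let $\Psi(u)\deq(\Phi(u)-\Phi(0))/u$. This function is nondecreasing, and we put $\Psi(0)\deq\Psi(0+)\in[-\infty,\infty)$. Define $\cE(U,V|Y)\deq\E[\Cov(U,V|Y)]$. If $\Psi(0)=-\infty$ and $U$ can vanish given $Y=y$, we read $\Cov(U,\Psi(U)|Y=y)$ as its limiting value: $0$ if $U$ is conditionally constant, and $+\infty$ otherwise.

\begin{theorem}[{\cite[Thm.~4.1]{Rag}}]\label{thm:sob}
Let the $\Phi$-entropy be homogeneous and $\Psi$ concave. Let $(\mu,K)$ be admissible with $\eta_\Phi(\mu,K)\le c<1$, and let $Y$ be the output of $K$ on input $X\sim\mu$. Then, for every $f\ge0$,
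\begin{align*}
	\Ent_\Phi[f(X)] \le \frac{1}{1-c}\,\cE\big(f(X),\Psi(f(X))\,\big|\,Y\big).
\end{align*}
\end{theorem}

\begin{proof}
Put $U=f(X)$ and $V=\E[U|Y]$. For $\sigma(x)=f(x)\mu(x)$, the ratio $\sigma K(y)/\mu K(y)$ equals $\E[U|Y=y]$, so \eqref{eq:scaled} says that $\Ent_\Phi[V]\le c\Ent_\Phi[U]$. Therefore,
\begin{align*}
	(1-c)\Ent_\Phi[U] \le \E[\Phi(U)-\Phi(V)] = \E[U\Psi(U)-V\Psi(V)] \le \cE(U,\Psi(U)|Y).
\end{align*}
The last inequality holds conditionally on each value of $Y$, because $\Psi(V)\ge\E[\Psi(U)|Y]$ by concavity. In the two cases covered by our convention, it is immediate.
\end{proof}

When the entropy is also subadditive, Theorem~\ref{thm:tensor} shows that this inequality holds, with the same constant $1/(1-c)$, for every finite product of pairs whose SDPI constants are at most $c$.

\section{Summary and concluding remarks}
\label{sec:summary}

All of the results above rest on the rescaled inequality \eqref{eq:scaled}, which is the only place where homogeneity is used. The contributions are the following:
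\begin{itemize}
	\item The tensorization theorem of \cite{Rag} is reduced to the computation \eqref{eq:step1}--\eqref{eq:step3}, which needs neither backward channels nor convexity of the entropy functional (Theorem~\ref{thm:tensor} and Remark~\ref{rem:compare}).
	\item The same lemma yields the bound for mixtures of local channels (Theorem~\ref{thm:mix}).
	\item Without subadditivity, the worst-case constant for two channels is exactly $c^2+c\bar c\,\tau$, and it is attained by erasure channels (Theorem~\ref{thm:sharp}).
\end{itemize}
The last item also explains why the proof is short. For two erasure channels with a common constant $c\in(0,1)$, the conclusion of Theorem~\ref{thm:tensor} is equivalent to \eqref{eq:subadd_2}, and Lemma~\ref{lm:side} shows that no other pair of channels with constants at most $c$ can do worse.

\end{document}
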